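\documentclass{llncs}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\opt}{\mathsf{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sr}{\mathcal{S}_r}
\newcommand{\Ss}{\mathcal{S}_s}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Rate}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\qual}{\mathrm{qual}}

\begin{document}
\sloppy

\title{A Short Analysis of $\eps$-Nets for\\ Continuous-Time Markov Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We revisit the $\eps$-nets of Fearnley, Rabe, Schewe, and Zhang, which
approximate time-bounded reachability in continuous-time Markov games. A net of
level $k\le 4$ yields the value, and positional strategies for both players,
with precision $\pi$ after $O(T\sqrt[k]{T/\pi})$ steps, where $T$ is the time
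bound. The known proof treats values and strategies separately, and reaches the
strategies through a nested induction over auxiliary strategies that count
transitions. We give a short proof in which one application of the product rule
covers the value, both strategies, and all levels. The algorithm is unchanged,
and every bound that we obtain is at least as good as the original one. The
strategy errors for $k\ge2$ and the running times for $k=3,4$ are smaller.
\end{abstract}

\section{Introduction}

Continuous-time Markov decision processes (CTMDPs) describe systems that combine
random delays with controlled choices. Continuous-time Markov games divide these
choices between two opponents. A basic task in the verification of both models
is \emph{time-bounded reachability}: given a goal region $G$ and a time bound
$T$, find the optimal probability of reaching $G$ in time, together with
strategies that come close to it.

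The optimal probabilities solve a system of differential
equations~\cite{Bellman,Miller}, and optimal strategies need only the current
location and the time~\cite{RS}. Discretisation methods such as that of
Neuh\"au{\ss}er and Zhang~\cite{NZ} cut $[0,T]$ into intervals of length $\eps$
and lose $O(\eps^2)$ on each, so that precision $\pi$ takes $O(T^2/\pi)$
intervals. For CTMDPs, Buchholz and Schulz~\cite{BS} save work in practice by
adapting the length of the intervals.

Fearnley, Rabe, Schewe, and Zhang~\cite{FRSZ} improved the worst case with their
\emph{$\eps$-nets}. A net of level $k$ loses only $O(\eps^{k+1})$ per interval.
Their main result, stated for the different levels as Theorems~1--3
of~\cite{FRSZ}, is that for $k\le4$ the value, $\pi$-optimal positional
strategies for both players, and the quality of these strategies can be computed
using $O(T\sqrt[k]{T/\pi})$ intervals, at the cost per interval shown in
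Table~\ref{tbl}.\footnote{Theorem numbers and our account of the proof refer to
the arXiv version of~\cite{FRSZ}, which has the proofs in its appendices. We
have not compared it with the journal version.}

Their proof, which is the only one we know, measures everything against the
unknown optimum. It first bounds the error in the value, level by level. The
strategies take considerably more work. They are approached by an infinite
sequence of auxiliary strategies, which follow the net for $i$ transitions and
then fall back to a lower level. These are analysed by an induction on $i$
inside an induction on $k$, with separate cases for the two kinds of location,
followed by a passage to the limit. A further argument carries errors from one
interval to the next.

\paragraph{\bf Our contribution.}
We compare the net with \emph{its own previous level} instead of the optimum.
Let $p_k$ be the approximation of level $k$. Its slope and its actions are both
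chosen greedily from $p_{k-1}$. If a player uses these actions, then the
expected value of $p_k$ along a play can drift against that player at rate at
most $2\|p_k-p_{k-1}\|$, whatever the opponent does. The two players therefore
enclose the value from both sides, and all that remains is to estimate
$p_k-p_{k-1}$. This needs no auxiliary strategies, no limit, and no prior
knowledge that optimal strategies exist. For the running time, one sweep
procedure serves all levels above the first.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l||c|c|c|c}
Level $k$ & $1$ & $2$ & $3$ & $4$\\ \hline\hline
Value error, \cite{FRSZ} and here & $\eps^2$ & $\frac23\eps^3$ &
  $\frac13\eps^4$ & $\frac2{15}\eps^5$\\ \hline
Strategy error, \cite{FRSZ} & $2\eps^2$ & $2\eps^3$ & $\frac{17}6\eps^4$ &
  $\frac{67}{30}\eps^5$\\
Strategy error, here & $2\eps^2$ & $\frac43\eps^3$ & $\frac23\eps^4$ &
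  $\frac4{15}\eps^5$\\ \hline
Cost, \cite{FRSZ} & $|\M|$ & $|\M|+nm\log m$ & $n^2m^4\log m$ &
  $n^3m^6\log m$\\
Cost, here & $|\M|$ & $|\M|+nm\log m$ & $n^2m^3$ & $n^3m^5$
\end{tabular}
\medskip
\caption{Errors and asymptotic cost per interval, for a game of size $|\M|$ with
$n$ locations and $m$ actions.}
\label{tbl}
\end{table}

The nets are due to~\cite{FRSZ}, and our tools are classical. The recurrence
that defines the nets is Picard iteration, and Lemma~\ref{lem:picard} is the
usual estimate for it~\cite{CL}. Lemma~\ref{lem:verify} is the verification
argument of stochastic control, based on Dynkin's formula (see~\cite{PZ} for
CTMDPs). It is a continuous-time relative of the Bellman residual bounds for
greedy policies~\cite{WB}. Envelopes are computed by the standard divide and
conquer method~\cite{SA}. What we add is the observation that these tools
suffice for the whole theorem. All of our lemmas are proved in the appendices.

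\section{Preliminaries}

\begin{definition}
A \emph{normed Markov game} $\M$ has a finite set $L$ of locations, split into
the locations $L_r$ of the \emph{reachability player} and $L_s$ of the
\emph{safety player}, a finite set $\Sigma$ of actions, and an initial
distribution $\nu$ on $L$. Each location $l$ has a non-empty set
$\Sigma(l)\subseteq\Sigma$ of enabled actions, and each $a\in\Sigma(l)$ has
rates $\Rate(l,a,l')\ge0$ with $\sum_{l'}\Rate(l,a,l')=1$.
\end{definition}

We write $n=|L|$, $m=|\Sigma|$, and $|\M|$ for the number of non-zero rates, so
that $n\le|\M|\le n^2m$. We fix a goal region $G\subseteq L$, a time bound
$T>0$, and a precision $0<\pi\le1$, and we assume $m\ge2$.

Running times count arithmetic operations and comparisons on real numbers.
Levels $3$ and $4$ also need the real roots of quadratic and cubic polynomials,
respectively, and we count each such computation as one operation. The bounds
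of~\cite{FRSZ} likewise contain no further charge for finding roots.

\subsubsection{Strategies and Their Quality}
A \emph{strategy} measurably selects an enabled action at the locations of its
player, depending on the timed path so far and on the current time. It is
\emph{positional} (or memoryless) if it uses only the current location and time.
Given a strategy for each player, let $X_\tau$ be the location and $A_\tau$ the
selected action at time $\tau$. Transitions, including self-loops, fire at
rate~$1$. A transition from $l$ under the action $a$ leads to $l'$ with
probability $\Rate(l,a,l')$.

For $X_0\sim\nu$, the \emph{qualities} of strategies $\Sr$ and $\Ss$ of the two
players, and the \emph{value} of the game, are
\[
\qual(\Sr)=\inf_{\Ss'}\Pr(X_T\in G),\quad
\qual(\Ss)=\sup_{\Sr'}\Pr(X_T\in G),\quad
\val=\sup_{\Sr}\qual(\Sr).
\]
A strategy is \emph{$\pi$-optimal} if its quality is within $\pi$ of the value.
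As in~\cite{FRSZ}, the objective is to be in $G$ at time $T$, which is the same
as reaching $G$ by time $T$ when $G$ is absorbing. Our proofs are unchanged if
the suprema and infima range over positional strategies only.

\subsubsection{The Operator $F$}
For $x\in\mathbb{R}^L$, let $\|x\|$ be the maximum norm, and define
\[
\Q_{l,a}x=\sum_{l'\in L}\Rate(l,a,l')\bigl(x(l')-x(l)\bigr),\qquad
F(x)(l)=\opt_{a\in\Sigma(l)}\Q_{l,a}x,
\]
where $\opt$ means $\max$ on $L_r$ and $\min$ on $L_s$. The rates sum to $1$, so
$|\Q_{l,a}x|\le\max x-\min x\le2\|x\|$. As $\Q_{l,a}$ is linear, we get
\begin{equation}\label{eq:lip}
\|F(x)\|\le\max x-\min x,\qquad \|F(x)-F(y)\|\le2\|x-y\|.
\end{equation}

Transitions fire at rate $1$ independently of the past, and a transition from
$l$ under $a$ changes $x(X_\tau)$ by $\Q_{l,a}x$ in expectation. This is
expressed by Kolmogorov's forward equation: for every pair of strategies and
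every $x\in\mathbb{R}^L$,
\begin{equation}\label{eq:forward}
\E[x(X_{t_1})]-\E[x(X_{t_0})]=\int_{t_0}^{t_1}\E[\Q_{X_\tau,A_\tau}x]\,d\tau
\qquad(t_0\le t_1).
\end{equation}
For positional strategies, this is the equation that defines the transient
distribution. For history-dependent ones see~\cite{Kitaev} and the account
in~\cite{FMS}. It is the only fact about the process that we use.

\section{Analysing $\eps$-Nets for Normed Markov Games}

We first recall the nets. We then bound their error on one interval and on all
of $[0,T]$, and finally we count the operations needed to compute them. For a
function $p$ from times to $\mathbb{R}^L$, we write $p(l,\tau)$ for
$p(\tau)(l)$.

\subsection{The Nets and Their Strategies}

Given an interval $[t-\eps,t]$ and a vector $x\in\mathbb{R}^L$ for its right
end, define
\begin{equation}\label{eq:net}
p_0(\tau)=x,\qquad p_j(\tau)=x+\int_\tau^tF(p_{j-1}(u))\,du\quad(j\ge1).
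\end{equation}
The \emph{$\eps$-net of level $k$} divides $[0,T]$ into intervals of length
$\eps$ and treats them from last to first. On the last interval, $x$ is the
indicator vector of $G$. On each interval the net computes $p_1,\dots,p_k$, and
it hands $p_k(t-\eps)$ to the preceding interval as its vector $x$. Levels $1$
to $4$ are the single, double, triple, and quadruple $\eps$-nets
of~\cite{FRSZ}.

Call a positional strategy \emph{greedy for $q$} if, at each location $l$ of its
player and almost every time $\tau$, it selects an action that attains the
optimum in $F(q(\tau))(l)$. The strategies $\Sr$ and $\Ss$ of the net of level
$k$ are greedy for $p_{k-1}$ on each interval. In other words, they play the
actions that were found while computing $p_k$.

\subsection{The Step Error}

The following lemma is the core of the proof. It applies to any pair of
functions in which the first takes its slope from the second.

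\begin{lemma}\label{lem:verify}
Let $p,q:[t_0,t_1]\to\mathbb{R}^L$, with $p$ Lipschitz, $q$ bounded and
measurable, and $-\dot p=F(q)$ almost everywhere. Put
$\delta=2\int_{t_0}^{t_1}\|p-q\|$. If the play starts in $l$ at time $t_0$ then,
whatever the opponent does,
\begin{align*}
\E[p(X_{t_1},t_1)]&\ge p(l,t_0)-\delta
  &&\text{if the reachability player is greedy for $q$,}\\
\E[p(X_{t_1},t_1)]&\le p(l,t_0)+\delta
  &&\text{if the safety player is greedy for $q$.}
\end{align*}
\end{lemma}

We will take $p=p_k$ and $q=p_{k-1}$. The resulting $\delta$ is bounded in terms
of
\[
\eta_k:=\frac{2^k}{(k+1)!}\,\eps^{k+1}\le\eps^{k+1}.
\]

\begin{lemma}\label{lem:picard}
For all $k\ge1$ we have
$2\int_{t-\eps}^t\|p_k-p_{k-1}\|\le\|F(x)\|\cdot\eta_k$.
\end{lemma}

These two lemmas give the error bounds in Table~\ref{tbl}. To state them as
in~\cite{FRSZ}, let $f$ solve $-\dot f=F(f)$ on $[t-\eps,t]$ with $f(t)=x$. Let
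$g_k$ solve the same equation with the maximum at each $l\in L_r$ replaced by
the action $\Sr(l,\tau)$. The step errors of the value and of the strategy are
\[
\err(k,\eps)=\|p_k(t-\eps)-f(t-\eps)\|,\qquad
\err_s(k,\eps)=\|g_k(t-\eps)-f(t-\eps)\|.
\]

\begin{corollary}\label{cor:step}
If $x\in[0,1]^L$ and $k\ge1$, then $\err(k,\eps)\le\eta_k$ and
$\err_s(k,\eps)\le2\eta_k$. The second bound also holds for the safety player.
\end{corollary}

For an example, take two locations that lead to each other with rate $1$, and
$x=(1,0)$. Then $f(t-\eps)=\frac12(1+e^{-2\eps},1-e^{-2\eps})$, and
$p_k(t-\eps)$ is its Taylor polynomial of degree $k$. The error is
$\eta_k(1+O(\eps))$, so the constant in the first bound cannot be lowered.

\subsection{The Global Error}

There is no need to propagate errors between intervals, because
Lemma~\ref{lem:verify} applies to all of $[0,T]$ at once. We only have to check
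that the vectors $x$ stay close to $[0,1]^L$.

\begin{lemma}\label{lem:global}
Let $k\ge1$, and run the net of level $k$ with
$N=\lceil T\sqrt[k]{4T/\pi}\,\rceil$ intervals of length $\eps=T/N$. Its
estimate $v=\sum_l\nu(l)\,p_k(l,0)$ and its strategies satisfy
\[
v-\tfrac\pi2\;\le\;\qual(\Sr)\;\le\;\val\;\le\;\qual(\Ss)\;\le\;v+\tfrac\pi2 .
\]
\end{lemma}

\subsection{Single to Quadruple $\eps$-Nets}

To pass from $p_{j-1}$ to $p_j$, we take the maximum or minimum of the functions
$\Q_{l,a}p_{j-1}$ at each location, and integrate. The basic task is therefore
to compute an \emph{envelope}: the pointwise maximum or minimum of some
polynomials on an interval, given as an ordered list of pieces, each labelled
with a polynomial that attains the optimum there.

\begin{lemma}\label{lem:envelope}
The envelope of $m$ polynomials of degree at most $3$ has $O(m^2)$ pieces and
can be computed in time $O(m^2)$. For degree at most $1$, it has at most $m$
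pieces and can be computed in time $O(m\log m)$.
\end{lemma}

Applying this between consecutive breakpoints of $p_{j-1}$ gives the cost of an
interval.

\begin{lemma}\label{lem:cost}
For $k\le4$, the function $p_k$ and piecewise constant strategies that are
greedy for $p_{k-1}$ can be computed on one interval in time $O(K_k)$, where
\[
K_1=|\M|,\qquad K_2=|\M|+nm\log m,\qquad K_3=n^2m^3,\qquad K_4=n^3m^5 .
\]
\end{lemma}

By Lemma~\ref{lem:global}, the value and both qualities lie in an interval of
length $\pi$ centred at $v$ after $N\le4\lceil T\sqrt[k]{T/\pi}\,\rceil$ steps.
By Lemma~\ref{lem:cost}, each step takes time $O(K_k)$. This proves the
following theorem, which contains Theorems~1--3 of~\cite{FRSZ}.

\begin{theorem}\label{thm:main}
Let $\M$ be a normed Markov game and $k\in\{1,2,3,4\}$. In time
\[
O\Bigl(K_k\cdot\bigl\lceil T\sqrt[k]{T/\pi}\,\bigr\rceil\Bigr),
\]
the $\eps$-net of level $k$ computes a $\pi$-optimal positional strategy for
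each player, and it determines the value of $\M$ and the qualities of both
strategies with precision $\pi$.
\end{theorem}

\section{Conclusion}

The accuracy of an $\eps$-net, for the value and for both strategies, is
controlled by the distance between its last two levels. The error analysis holds
for every $k$. The restriction to $k\le4$ comes only from the need to find roots
of polynomials of degree $k-1$. Like the original result,
Theorem~\ref{thm:main} counts operations on real numbers and makes no claim
about bit complexity.

\appendix

\section{Proof of Lemma~\ref{lem:verify}}

\begin{proof}
Let $h(\tau)=\E[p(X_\tau,\tau)]=\sum_{l'}\Pr(X_\tau=l')\,p(l',\tau)$. The
probabilities are Lipschitz in $\tau$ by~\eqref{eq:forward}, and hence so is
$h$. The product rule, \eqref{eq:forward}, and $-\dot p=F(q)$ give, for almost
every $\tau$,
\begin{align*}
\dot h(\tau)
&=\E\bigl[\Q_{X_\tau,A_\tau}p(\tau)+\dot p(X_\tau,\tau)\bigr]\\
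&=\E\bigl[\Q_{X_\tau,A_\tau}q(\tau)-F(q(\tau))(X_\tau)\bigr]
 +\E\bigl[\Q_{X_\tau,A_\tau}\bigl(p(\tau)-q(\tau)\bigr)\bigr].
\end{align*}
The second term has absolute value at most $2\|p(\tau)-q(\tau)\|$. Suppose that
the reachability player is greedy for $q$. The expression inside the first
expectation is then zero when $X_\tau\in L_r$. It is non-negative when
$X_\tau\in L_s$, because there $F$ is a minimum over the enabled actions. Thus
$\dot h\ge-2\|p-q\|$. If the safety player is greedy, the expression is zero on
$L_s$ and non-positive on $L_r$, so $\dot h\le2\|p-q\|$. Integrating from
$h(t_0)=p(l,t_0)$ gives both claims.
\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:picard}}

\begin{proof}
Put $d_j(\tau)=\|p_j(t-\tau)-p_{j-1}(t-\tau)\|$. By \eqref{eq:net} and
\eqref{eq:lip}, we have $d_1(\tau)=\|F(x)\|\,\tau$ and
$d_{j+1}(\tau)\le2\int_0^\tau d_j$. Induction gives
$d_k(\tau)\le\|F(x)\|\,2^{k-1}\tau^k/k!$, and so
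$2\int_0^\eps d_k\le\|F(x)\|\,\eta_k$.
\qed
\end{proof}

\section{Proof of Corollary~\ref{cor:step}}

\begin{proof}
Consider the game on $[t-\eps,t]$ with payoff $x(X_t)$. Lemma~\ref{lem:verify}
with $p=q=f$ has $\delta=0$, so $f(t-\eps)$ is the vector of values of this
game. (Measurable greedy strategies exist: break ties by a fixed order on
$\Sigma$.) The proof of Lemma~\ref{lem:verify} also applies when $\Sr(l,\tau)$
is the only action allowed at $l\in L_r$ at time $\tau$. With $p=q=g_k$, it
shows that $g_k(t-\eps)$ is exactly the payoff that $\Sr$ guarantees.

Now take $p=p_k$ and $q=p_{k-1}$. Since $\|F(x)\|\le1$ by~\eqref{eq:lip},
Lemma~\ref{lem:picard} gives $\delta\le\eta_k$. At time $t-\eps$ we therefore
have, in every location,
\[
p_k-\eta_k\le g_k\le f\le p_k+\eta_k .
\]
Both bounds follow. The case of the safety player is symmetric.
\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:global}}

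\begin{proof}
Join the functions $p_k$ of the $N$ intervals into one function $p$ on $[0,T]$,
and the functions $p_{k-1}$ into $q$. Then $p$ is Lipschitz, $-\dot p=F(q)$
except at finitely many points, $p(T)$ is the indicator vector of $G$, and
$\Sr,\Ss$ are greedy for $q$. The choice of $N$ gives
$N\eta_k\le T\eps^k\le\pi/4$.

Let $\delta_i=2\int_{T-i\eps}^T\|p-q\|$. We show by induction that
$\delta_i\le2i\eta_k$, starting from $\delta_0=0$. If this holds for some $i<N$,
then $\delta_i\le\frac12$. By Lemma~\ref{lem:verify} on $[T-i\eps,T]$, with both
players greedy, every entry of $x=p(T-i\eps)$ is within $\frac12$ of a
probability. Hence $\|F(x)\|\le2$ by~\eqref{eq:lip}, and Lemma~\ref{lem:picard}
gives $\delta_{i+1}\le\delta_i+2\eta_k$.

In particular $\delta_N\le\pi/2$. Lemma~\ref{lem:verify} on $[0,T]$, averaged
over $\nu$, gives the two outer inequalities. The two inner ones hold for all
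strategies by the definition of $\val$.
\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:envelope}}

\begin{proof}
We always join neighbouring pieces that carry equal polynomials. Every boundary
between pieces is then a root of the difference of two distinct polynomials, so
there are at most $1+3\binom m2$ pieces. For degree at most $1$, the set on
which a given polynomial is optimal is an interval, so there are at most $m$
pieces.

To compute the envelope, split the polynomials into two halves, recurse, and
merge the two lists. On each piece of their common refinement only two
polynomials compete, and the roots and signs of their difference decide between
them in constant time. Merging is thus linear in the number of pieces. The
running time satisfies $C(m)\le2C(\lceil m/2\rceil)+O(m^2)$ in general, and
$C(m)\le2C(\lceil m/2\rceil)+O(m)$ for degree at most $1$. These recurrences
give $O(m^2)$ and $O(m\log m)$.
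\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:cost}}

\begin{proof}
Evaluating $F(x)$ gives the linear function $p_1$ and its actions in time
$O(|\M|)$. Now let $2\le j\le4$. Suppose that each coordinate of $p_{j-1}$ is
given as an ordered list of polynomial pieces of degree at most $j-1$, and that
these $n$ lists have $b$ breakpoints in total.

We sweep from $t$ to $t-\eps$, maintaining the polynomial $\Q_{l,a}p_{j-1}$ for
every $l$ and $a\in\Sigma(l)$. Initialising these takes time $O(|\M|)$. The next
breakpoint is found in time $O(n)$ by inspecting the heads of the lists. Passing
it changes one coordinate of $p_{j-1}$, so we add a multiple of this change to
each maintained polynomial, in total time $O(nm)$. Simultaneous breakpoints are
passed one at a time.

On each of the at most $b+1$ stretches between breakpoints, we compute the
envelope at every location by Lemma~\ref{lem:envelope}. Its labels are the
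greedy actions, and integrating it piece by piece gives $p_j$, with pieces of
degree at most $j$.

For $j=2$ we have $b=0$ and linear polynomials. The time is
$O(|\M|+nm\log m)$, and $p_2$ has at most $nm$ pieces in total. For $j=3,4$ the
time is $O(|\M|+(b+1)nm^2)$, and $p_j$ has $O((b+1)nm^2)$ pieces. Recall that
$|\M|\le n^2m$. For $j=3$ we have $b\le nm$, so both the time and the number of
pieces are $O(n^2m^3)$. For $j=4$ we then have $b=O(n^2m^3)$, so the time is
$O(n^3m^5)$. Summing over $j\le k$ gives $O(K_k)$.
\qed
\end{proof}

\end{document}
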